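\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\sd}{\mathsf d}
\newcommand{\mm}{\mathsf m}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\QCD}{\mathsf{QCD}}
\newcommand{\RQCD}{\mathsf{RQCD}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\slo}[1]{\lvert\mathrm D#1\rvert}
\renewcommand{\paragraph}[1]{\medskip{\noindent\emph{#1}.\quad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
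\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ese}[thm]{Example}

\begin{document}

\title[Tangent Cones of MCP Spaces]{Tangent Cones of $\MCP$-spaces\\ and Applications to Rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for spaces with the measure contraction property $\MCP(K,N)$, valid at almost every point where the norm on Cheeger's cotangent space is Euclidean. We assume neither non-collapsing, nor non-branching, nor uniqueness of tangents. At such a point, of analytic dimension~$n$, every tangent cone splits topologically and in measure as $\R^n\times Z$ with $Z$ connected. Either $Z$ is a point for all tangents, or $Z$ is unbounded for all tangents. Points of the first kind form an $n$-rectifiable set. Points of the second kind form a purely unrectifiable set, and occur only if $2\le n<N-1$. In particular, on every $\MCP$ space the points with one Euclidean tangent form a rectifiable set. The theorem applies almost everywhere on all regular $\RQCD$ spaces.
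\end{abstract}

\maketitle

\section{Introduction}
In~\cite{Oht07} and~\cite{Stu06}, S.~Ohta and K.-T.~Sturm defined the \emph{measure contraction property} $\MCP(K,N)$, a synthetic Ricci bound weak enough to hold on the Heisenberg group~\cite{Jui09}. It is part of the definition of E.~Milman's regular $\QCD$ spaces~\cite{Mil21}. Their infinitesimally Hilbertian subclass $\RQCD_\reg$ contains the $\RCD(K,N)$ spaces and many sub-Riemannian manifolds. L.~Dello Schiavo and K.~Suzuki~\cite{DSS22} proved the Sobolev-to-Lipschitz property for these spaces, and deduced that their heat semigroup recovers the distance as in the smooth case.

In this paper we ask what such a space looks like at small scales. The known answers either need a much stronger curvature bound, or a hypothesis that excludes the sub-Riemannian examples, or they describe only a quotient of the tangent cones:
\begin{itemize}
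\item $\RCD(K,N)$ spaces have a Euclidean tangent almost everywhere, Gigli--Mondino--Rajala~\cite{GMR15}, and are rectifiable, Mondino--Naber~\cite{MN19}. The proofs rest on Gigli's isometric splitting theorem~\cite{Gig13}, which fails under $\MCP$;
\item \emph{non-collapsed} $\MCP(K,N)$ spaces, those of finite $N$-density, are rectifiable. This is due to Magnabosco--Mondino--Rossi~\cite{MMR25} when tangents are unique, and to S.~Li~\cite{Li26} in general. For $\CD(K,N)$ spaces with unique tangents and density bounds see~\cite{MMR25,MR26};
\item every $\MCP$ space has a measurable differentiable structure, Eriksson-Bique~\cite{EB19}. Hence its generic tangents admit a submetry onto a normed space, Cheeger--Kleiner--Schioppa~\cite{CKS16}. This gives no control on the fibres, which for a Laakso space~\cite{Laa00} are totally disconnected.
\end{itemize}

Our main result, Theorem~\ref{t:Main}, concerns the set~$H$ of \emph{Hilbertian points} of an arbitrary $\MCP(K,N)$ space, where the cotangent norm is Euclidean. This set has full measure in every $\RQCD_\reg$ space. We call the dimension of the cotangent space the \emph{rank}. At almost every $x\in H$ of rank~$n$ we show that:
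\begin{itemize}
\item every tangent is again Hilbertian of rank~$n$, and is homeomorphic and isomorphic in measure to a product $\R^n\times Z$;
\item either all tangents at~$x$ are the Euclidean space~$\R^n$, or all of them have $Z$ connected and unbounded, as in the Heisenberg group;
\item the points of the first kind form an $n$-rectifiable set, and those of the second kind a purely unrectifiable one, which is empty unless $n\ge2$ and $N\ge n+1+\eps_n$ for some $\eps_n>0$.
\end{itemize}

The proof has two ingredients, both derived from the Laplacian comparison for distance functions. The first, Theorem~\ref{t:Rank}, is that Hilbertianity and upper bounds on the rank pass to measured Gromov--Hausdorff limits. For $\RCD$ spaces the lower semicontinuity of the dimension is due to Kitabeppu~\cite{Kit19}. Our use of Laplacian bounds to get strong convergence of gradients is in the spirit of~\cite{AH17}. The second, Theorem~\ref{t:Splitting}, is a splitting theorem for submetries onto~$\R^n$. Its closest precedent is the splitting along one line by Cavalletti--Mondino~\cite[Thm.~7.1]{CM20}, which assumes essential non-branching. We cannot assume this, since the property need not pass to tangents. Instead we prove that horizontal lines do not branch, by a Caccioppoli inequality with high negative powers. (On $\RCD$ spaces no geodesic branches, by a different argument of Q.~Deng~\cite{Den25}.)

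As applications we obtain:
\begin{itemize}
\item the rectifiability, on \emph{every} $\MCP$ space, of the set of points having at least one Euclidean tangent, Corollary~\ref{c:OneTangent}, and of the set of points of rank one, Corollary~\ref{c:RankOne};
\item the rectifiability of $\RQCD_\reg$ spaces with $N\le3$ or of Assouad dimension less than~$3$, Corollary~\ref{c:LowDim};
\item for $\RQCD_\reg$ spaces with unique tangents, and with no density assumption, the identification of the tangents as sub-Riemannian Carnot groups with Haar measure, and rectifiability in the sharp range $N<5$, Corollary~\ref{c:Carnot}.
\end{itemize}
We do not obtain the sharp range without uniqueness of tangents, and we prove nothing at non-Hilbertian points; see Remark~\ref{r:Open}.

\section{Ohta's Measure Contraction Property}
A \emph{metric measure space} $(X,\sd,\mm)$ is a complete separable metric space with more than one point, together with a fully supported Borel measure that is finite on bounded sets. Geodesics have constant speed and are defined on~$[0,1]$, and $\ev_t(\gamma)=\gamma_t$. We write $\mathrm L(f)$ for the Lipschitz constant of~$f$ and
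\[
\slo{f}(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{\sd(x,y)}
\]
for its slope.

The condition $\MCP(K,N)$ weakens as $K$ decreases or $N$ increases, so we take $K\le0$ and $N\in(1,\infty)$ throughout. Put $\kappa=\sqrt{-K/(N-1)}$ and
\[
\beta_t(\theta)=t\left(\frac{\sinh(\kappa t\theta)}{\sinh(\kappa\theta)}\right)^{N-1},
\]
to be read as $t^N$ if $\kappa\theta=0$.

\begin{defs}[Measure contraction property, \cite{Oht07}]
The space $X$ satisfies $\MCP(K,N)$ if for every $p\in X$ and every Borel set $A$ with $0<\mm A<\infty$ there is a measure $\Pi$ on the geodesics ending at~$p$ such that $(\ev_0)_\sharp\Pi=\mm|_A$ and
\[
(\ev_t)_\sharp\big(\beta_{1-t}(\sd(\gamma_0,p))\,\Pi\big)\le\mm,\qquad t\in[0,1].
\]
\end{defs}

If $A\subset\overline B_D(p)$, this gives
\begin{equation}\label{eq:Compression}
(\ev_t)_\sharp\Pi\le\big(1+\Lambda t+o(t)\big)\,\mm\qquad\text{as }t\downarrow0,
\end{equation}
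where $\Lambda$ and $o(t)$ depend only on $K,N,D$, and $\Lambda=N$ if $K=0$.

We use the following standard facts, see~\cite{Oht07}. An $\MCP$ space is proper and geodesic, and satisfies the Bishop--Gromov inequality. For $K=0$ this says that $r^{-N}\mm B_r(x)$ is non-increasing. Normalized pointed $\MCP(K,N)$ spaces are precompact for pointed measured Gromov--Hausdorff (pmGH) convergence, and their non-trivial limits are $\MCP(K,N)$. A \emph{tangent} at~$x$ is a pmGH limit of $(X,\sd/r_j,\mm/\mm B_{r_j}(x),x)$ with $r_j\downarrow0$. It satisfies $\MCP(0,N)$.

A map $\pi\colon Y\to V$ onto a normed space is a \emph{submetry} if it is $1$-Lipschitz and, for all $y\in Y$ and $a\in V$, there is $y'\in Y$ with $\pi(y')=\pi(y)+a$ and $\sd(y,y')=\|a\|$.

By~\cite[Thm.~1.3]{EB19}, an $\MCP(K,N)$ space supports a local $(1,p)$-Poincar\'e inequality for $p>N+1$. The three parts of the next statement therefore follow from~\cite{Che99}, \cite{CKS16} and~\cite{DMR17}, respectively.

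\begin{thm}[Differentiable structure]\label{t:Charts}
Up to a null set, an $\MCP$ space is covered by countably many \emph{charts}. These are Borel sets $U$, with Lipschitz maps $\varphi\colon X\to\R^n$, such that the following hold.
\begin{enumerate}[$(a)$]
\item\label{i:Diff} For every Lipschitz $f$ and a.e.\ $x\in U$ there is a unique $\mathrm df(x)\in\R^n$ with
\[
f(y)-f(x)=\mathrm df(x)\cdot\big(\varphi(y)-\varphi(x)\big)+o(\sd(x,y)).
\]
Moreover $|a|_x=\slo{(a\cdot\varphi)}(x)$ is a norm on $\R^n$, and $\slo{f}(x)=|\mathrm df(x)|_x$.
\item\label{i:BlowUp} For a.e.\ $x\in U$, along any sequence $r_j$ defining a tangent~$Y$, the maps $(\varphi-\varphi(x))/r_j$ subconverge to a submetry $\pi\colon Y\to T_xX$. Here $T_xX$ is $\R^n$ with the norm dual to $|\cdot|_x$.
\item\label{i:AC} $\varphi_\sharp(\mm|_U)\ll\Leb^n$.
\end{enumerate}
\end{thm}

\begin{defs}[Hilbertian points]
The integer $n$ above is the \emph{rank} of $X$ at $x\in U$. The point $x$ is \emph{Hilbertian} if $|\cdot|_x$ is induced by a scalar product. We write $H$ for the set of Hilbertian points and $H^{\le n}$ for those of rank at most~$n$. We call $X$ \emph{pointwise Hilbertian} if $\mm(X\setminus H)=0$.
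\end{defs}

Up to null sets, these notions do not depend on the charts. On $H$ we set $\Gamma(f,g)=\langle\mathrm df,\mathrm dg\rangle$ and $\Gamma(f)=\Gamma(f,f)=\slo{f}^2$. The form $\Gamma$ is bilinear and local, and obeys the Leibniz and chain rules.

\begin{rem}\label{r:Submetry}
Let $Y$ be a pointwise Hilbertian $\MCP$ space and $\pi\colon Y\to V$ a submetry, with $V$ finite-dimensional. For $P\in V^*$ the slope of $P\circ\pi$ is identically $\|P\|$. So $P\mapsto\mathrm d(P\circ\pi)(y)$ is a linear isometry for a.e.~$y$. Hence $V$ is Euclidean and the rank of $Y$ is a.e.\ at least $\dim V$. If the rank equals $\dim V$ a.e., then $(Y,\pi)$ is a chart.
\end{rem}

The next lemma is a Laplacian comparison with an error term for the non-Hilbertian points. The differentiation along geodesics in its proof is the one used in~\cite{Gig15}.

\begin{lem}[Laplacian comparison]\label{l:Laplace}
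Let $X$ be $\MCP(K,N)$, let $F\subset X$ be finite, and put $u=\sd(\cdot,F)$. Let $\psi\ge0$ be Lipschitz with compact support, on which $0<\rho\le u\le D$. Then
\[
-\int_H\Gamma(u,\psi)\diff\mm\le\Lambda\int\frac{\psi}{u}\diff\mm+D\,\mathrm L(\psi/u)\,\mm(\supp\psi\setminus H).
\]
\end{lem}
\begin{proof}
Write $F=\{p_1,\dots,p_k\}$. Let $C_i$ be the set of points whose nearest point in $F$ of least index is~$p_i$. If $z$ lies on a geodesic from $y\in C_i$ to~$p_i$, then $p_i$ is nearest to~$z$, and every point of $F$ nearest to $z$ is nearest to~$y$. Thus $z\in C_i$. Contract $C_i\cap\supp\psi$ to~$p_i$, and let $\Pi$ be the sum of these plans. Their marginals at time $t$ live on the disjoint sets~$C_i$, so $\Pi$ satisfies~\eqref{eq:Compression}. With $\phi=\psi/u$ we get
\begin{equation}\label{eq:Quotient}
\limsup_{t\downarrow0}\int\frac{\phi(\gamma_t)-\phi(\gamma_0)}{t}\diff\Pi\le\Lambda\int\phi\diff\mm.
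\end{equation}

The integrand is at least $-D\,\mathrm L(\phi)$. Suppose that $y=\gamma_0\in H$ and that $u$ and $\phi$ are differentiable at~$y$. Then $\Gamma(u)(y)=1$, so the slope of $u+\eps\phi$ at $y$ is $1+\eps\Gamma(u,\phi)(y)+O(\eps^2)$. Since $u(y)-u(\gamma_t)=\sd(y,\gamma_t)=tu(y)$, it follows that
\[
\limsup_{t\downarrow0}\left(1-\eps\,\frac{\phi(\gamma_t)-\phi(y)}{t\,u(y)}\right)\le1+\eps\Gamma(u,\phi)(y)+O(\eps^2).
\]
Letting $\eps\downarrow0$, the lower limit of the integrand in~\eqref{eq:Quotient} is at least
\[
-u\,\Gamma(u,\phi)=-\Gamma(u,\psi)+\psi/u\ge-\Gamma(u,\psi)
\]
at~$y$. Fatou's lemma concludes the proof.
\end{proof}

\begin{cor}\label{c:Energy}
Let $u$ be as above. Let $\eta\ge0$ be Lipschitz with compact support, on which $0<\rho\le u\le D$. If $h$ is Lipschitz and $|h|\le\eps\le1$ on $\supp\eta$, then
\[
\left|\int_H\eta\,\Gamma(u,h)\diff\mm\right|\le C\big(\eps\,\mm(\supp\eta)+\mm(\supp\eta\setminus H)\big),
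\]
where $C$ depends only on $K,N,\rho,D$ and on upper bounds for $\mathrm L(h)$, $\mathrm L(\eta)$, $\sup\eta$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{l:Laplace} to $\psi=\eta\,(\eps\pm h)$ and use the Leibniz rule.
\end{proof}

\section{Tangent cones of $\MCP$-spaces}
We first show that no new cotangent directions appear in a limit. Doubling and a Poincar\'e inequality would not suffice for this: fine square grids have rank one, and converge to the $\ell^1$-plane.

\begin{thm}[Stability of the rank]\label{t:Rank}
Let $(X_i,\sd_i,\mm_i,o_i)$ be $\MCP(K,N)$ spaces converging in the pmGH sense to a metric measure space~$Y$. Assume that
\begin{equation}\label{eq:MostlyHilbert}
\mm_i\big(B_R(o_i)\setminus H_i^{\le n}\big)\longrightarrow0\qquad\text{for every }R>0.
\end{equation}
Then $Y$ is pointwise Hilbertian, of rank at most $n$ almost everywhere.
\end{thm}
\begin{proof}
Let $y\in Y$ be a point where Theorem~\ref{t:Charts}\ref{i:BlowUp} holds. Let $(W,o)$ be a tangent at~$y$, with its submetry $\theta\colon W\to V=T_yY$, $\theta(o)=0$. We must show that $V$ is Euclidean of dimension $k\le n$. By a diagonal argument, $W$ is the limit of rescaled and recentred copies of a subsequence of the~$X_i$. These are still $\MCP(K,N)$, and by taking the subsequence sparse enough we keep~\eqref{eq:MostlyHilbert}. We denote them again by~$X_i$.

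\paragraph{Linear functions as limits of distance functions}
Let $P\in V^*\setminus\{0\}$, $\ell=P\circ\theta/\|P\|$ and $F=\overline B_7(o)\cap\{\ell\le-3\}$. Since $\theta$ is a submetry, $\sd(\cdot,F)=\ell+3$ on $\overline B_2(o)$. Choose finite sets $F_i\subset X_i$ converging to~$F$, and put
\[
f_{P,i}=\|P\|\big(\sd_i(\cdot,F_i)-3\big).
\]
On $\overline B_2(o_i)$ these functions converge uniformly to $P\circ\theta$. For large~$i$ we also have $1/2\le\sd_i(\cdot,F_i)\le6$ and $\slo{f_{P,i}}=\|P\|$ there.

\paragraph{Gram matrices}
Fix a basis $P_1,\dots,P_k$ of~$V^*$, and let $G_i=\big(\Gamma(f_{P_j,i},f_{P_l,i})\big)_{j,l}$ on~$H_i$. For $a\in\mathbb Q^k\setminus\{0\}$ put $P=\sum_ja_jP_j$ and
\[
h_i=\sum_ja_jf_{P_j,i}-f_{P,i}.
\]
Then $h_i\to0$ uniformly on $\overline B_2(o_i)$. Up to a constant, $h_i$ is a fixed linear combination of $k+1$ distance functions. Apply Corollary~\ref{c:Energy} to each of them, with $h=h_i$ and $\eta=1\wedge(2-\sd_i(\cdot,o_i))_+$, and add up. This gives $\int_{H_i}\eta\,\Gamma(h_i)\diff\mm_i\to0$, and therefore
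\[
\int_{B_1(o_i)\cap H_i}\Big(\sqrt{a\cdot G_ia}-\|P\|\Big)^2\diff\mm_i\longrightarrow0.
\]
The sets $B_1(o_i)\cap H_i^{\le n}$ have measure bounded away from zero for large~$i$. So we can pick points $x_i$ in them such that $a\cdot G_i(x_i)a\to\|\sum_ja_jP_j\|^2$ for all rational~$a$. The matrices $G_i(x_i)$ are bounded and have rank at most~$n$. A limit $G$ of them has rank at most $n$ and satisfies $a\cdot Ga=\|\sum_ja_jP_j\|^2$ for all $a\in\R^k$. Hence the norm is Euclidean, and $G$ is invertible, so $k\le n$.
\end{proof}

From now on $\R^n$ carries the Euclidean norm.

\begin{thm}[Splitting]\label{t:Splitting}
Let $(Y,\sd,\mm)$ be a pointwise Hilbertian $\MCP(0,N)$ space, $\pi\colon Y\to\R^n$ a submetry, and $Z=\pi^{-1}(0)$.
\begin{enumerate}[$(a)$]
\item\label{i:Lift} For $y\in Y$ and $a\in\R^n$ there is exactly one point $\Phi_a(y)$ such that
\[
\pi(\Phi_a(y))=\pi(y)+a,\qquad\sd(y,\Phi_a(y))=|a|.
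\]
The map $(a,y)\mapsto\Phi_a(y)$ is continuous, and $t\mapsto\Phi_{ta}$ is a flow for every~$a$.
\item\label{i:Invariance} Each $\Phi_a$ preserves $\mm$.
\item\label{i:Product} The map $\Psi(a,z)=\Phi_{a_ne_n}\circ\dots\circ\Phi_{a_1e_1}(z)$ is a homeomorphism $\R^n\times Z\to Y$ with $\pi(\Psi(a,z))=a$. The fibre $Z$ is connected, and $\mm=\Psi_\sharp(\Leb^n\otimes\zeta)$ for a fully supported Radon measure $\zeta$ on~$Z$.
\end{enumerate}
\end{thm}
\begin{proof}
All integrals are with respect to~$\mm$.

\paragraph{Harmonicity}
Let $|v|=1$ and $\ell=v\cdot\pi$, so that $\Gamma(\ell)=1$. We claim that
\begin{equation}\label{eq:Harmonic}
\int\Gamma(\ell,\psi)=0\qquad\text{for all compactly supported Lipschitz }\psi.
\end{equation}
We may assume that $\psi\ge0$ and $\supp\psi\subset B_s(o)$, with $o\in Z$. For $R>2s$, the distance from the compact set $\overline B_{3R}(o)\cap\{\ell\le-R\}$ equals $\ell+R$ on~$B_s(o)$. Let $u_j$ be the distances from finer and finer finite nets of this set. Then $h_j=u_j-\ell-R\to0$ uniformly on~$B_s(o)$, and $\Gamma(h_j)=2\Gamma(u_j,h_j)$ there. By Corollary~\ref{c:Energy}, $\Gamma(h_j)\to0$ in $L^1(\supp\psi)$. Lemma~\ref{l:Laplace} now gives
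\[
-\int\Gamma(\ell,\psi)\le\frac N{R-s}\int\psi.
\]
Letting $R\to\infty$, and doing the same for~$-v$, we obtain~\eqref{eq:Harmonic}.

\paragraph{Uniqueness of lifts}
Suppose that two points $y_1\ne y_2$ satisfy the conditions in~\ref{i:Lift} for the same $y$ and $a\ne0$. Put
\[
\ell=\frac a{|a|}\cdot\big(\pi-\pi(y_1)\big),\qquad w_i=\sd(\cdot,y_i)+\ell\ge0,\qquad E=\{w_1=w_2=0\}.
\]
Then $y\in E$. On $E$ we have $\sd(\cdot,y_1)=\sd(\cdot,y_2)=-\ell$. Hence the sets $E\cap\{\ell\ge-R\}$ are compact, and $\ell$ attains its maximum $-T$ over $E$ at some point~$y_*$. Since $y_1\ne y_2$, we have $T>0$.

From $\Gamma(w_i-\ell)=1$ we get $2\Gamma(w_i,\ell)=\Gamma(w_i)$ a.e. Let $e=\Gamma(w_1)+\Gamma(w_2)\le8$, and for $\delta>0$ set
\[
f_1=\delta+2w_1+w_2,\qquad f_2=\delta+w_1+2w_2.
\]
These two functions are comparable, and together they control both gradients:
\begin{equation}\label{eq:TwoFunctions}
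\tfrac12f_1\le f_2\le2f_1,\qquad0\le\Gamma(f_i,\ell)\le e,\qquad e\le\Gamma(f_1)+\Gamma(f_2).
\end{equation}
On $\{\ell<-T/2\}$ the distances from $y_1$ and $y_2$ exceed~$T/2$. By Lemma~\ref{l:Laplace} and~\eqref{eq:Harmonic},
\begin{equation}\label{eq:Super}
-\int\Gamma(f_i,\psi)\le\frac{6N}T\int\psi
\end{equation}
for every Lipschitz $\psi\ge0$ with compact support in $\{\ell<-T/2\}$.

Let $\tau\in(0,T/2)$, to be fixed later, and put $s=(\ell+T+\tau)_+$. Choose a Lipschitz function $0\le\chi\le1$, compactly supported in $\{\ell<-T+\tau\}$, which equals $1$ on an open neighbourhood $\Omega$ of $E\cap\{\ell\ge-T-\tau\}$. Then $s\le2\tau$ on $\supp\chi$. With $q=N+1$, define
\[
\psi_i=\chi\,s^{q+1}f_i^{-q},\qquad I=\int\chi\,s^qf_1^{-q},\qquad J=\int\chi\,s^{q+1}f_1^{-q-1}e.
\]
Below, $O(1)$ denotes quantities that stay bounded as $\delta\downarrow0$ with $\tau$ and $\chi$ fixed. The compact set $(\supp\chi\setminus\Omega)\cap\{\ell\ge-T-\tau\}$ does not meet~$E$. So $f_1$ and $f_2$ are bounded below on it independently of~$\delta$, and every term in which a derivative falls on $\chi$ is~$O(1)$.

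Testing~\eqref{eq:Harmonic} with $\psi_1$ gives
\[
(q+1)\,I=q\int\chi\,s^{q+1}f_1^{-q-1}\Gamma(f_1,\ell)+O(1),
\]
whence, by~\eqref{eq:TwoFunctions},
\begin{equation}\label{eq:IJ}
I\le J+O(1).
\end{equation}
Testing~\eqref{eq:Super} with $\psi_i$ gives
\[
q\int\chi\,s^{q+1}f_i^{-q-1}\Gamma(f_i)\le\frac{6N}T\int\psi_i+(q+1)\int\chi\,s^qf_i^{-q}\,\Gamma(f_i,\ell)+O(1).
\]
Sum over $i$ and use~\eqref{eq:TwoFunctions}. With a constant $C$ depending only on $N$ and~$T$,
\[
J\le C\tau I+C\int\chi\,s^qf_1^{-q}e+O(1).
\]
The part of the middle term coming from $\{2Cf_1\le s\}$ is at most~$J/2$. On the complement $s^qf_1^{-q}\le(2C)^q$, so the remaining part is~$O(1)$. Thus $J\le2C\tau I+O(1)$. Fix $\tau<1/(4C)$. Then~\eqref{eq:IJ} yields $I=O(1)$.

On the other hand, for small $\delta$ we have $\chi=1$, $s\ge\tau/2$ and $f_1\le7\delta$ on~$B_\delta(y_*)$. By the Bishop--Gromov inequality, $I\ge c\,\delta^{N-q}=c/\delta$ with $c>0$ independent of~$\delta$. This is a contradiction.

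So $\Phi_a$ is well defined. It is jointly continuous because its graph is closed and $Y$ is proper. Uniqueness also gives $\Phi_{-a}\circ\Phi_a=\mathrm{id}$ and $\Phi_{sa}\circ\Phi_{ta}=\Phi_{(s+t)a}$ for $s,t\ge0$. This proves~\ref{i:Lift}.

\paragraph{Invariance of the measure}
Let $|v|=1$, $\ell=v\cdot\pi$ and $\Sigma=\ell^{-1}(0)$. The flow $\Phi_{tv}$ identifies $Y$ with $\R\times\Sigma$. Given $g\in C_c(\Sigma)$, let $G$ be its flow-invariant extension to~$Y$. For $R>0$ and $k\ge1$ set
\begin{equation}\label{eq:InfConv}
U_k(y)=\inf_{\ell(y')=-R}\Big(G(y')+k\big(\sd(y,y')-\ell(y)-R\big)\Big).
\end{equation}
The function $U_k/k+\ell$ is $1$-Lipschitz, so $\Gamma(U_k,\ell)\le0$ a.e.

Let $|\ell(y)|\le R$. The coefficient of $k$ in~\eqref{eq:InfConv} is then non-negative, and by~\ref{i:Lift} it vanishes only when $y'$ lies on the flow line of~$y$. Hence, on the slab $\{|\ell|\le R\}$, we have $\inf G\le U_k\le G$, and $U_k\to G$ pointwise by properness. On this slab, $U_k$ also vanishes at distance larger than $2R+2\sup|g|$ from the compact set $\supp G\cap\{\ell=-R\}$.

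For $0\le\phi\in C^1_c(-R,R)$ we may therefore test~\eqref{eq:Harmonic} with $\phi(\ell)U_k$, and we get
\[
\int\phi'(\ell)\,U_k=\int\phi(\ell)\,|\Gamma(U_k,\ell)|\ge0.
\]
Thus $\int\phi'(\ell)\,G\ge0$. The same holds for~$-g$, so
\begin{equation}\label{eq:Vanishing}
\int\phi'(\ell)\,G=0,\qquad\lim_k\int\phi(\ell)\,|\Gamma(U_k,\ell)|=0.
\end{equation}
As $R$, $\phi$ and $g$ are arbitrary, the first identity says that $\mm$ is invariant under translations of $\R\times\Sigma$. This proves~\ref{i:Invariance}.

\paragraph{The product structure}
By~\ref{i:Lift}, $\Psi$ is a homeomorphism with $\pi(\Psi(a,z))=a$. As $Y$ is connected, so is~$Z$. Let $\Sigma_j=\{\pi_{j+1}=\dots=\pi_n=0\}$, so that $\Sigma_n=Y$ and $\Sigma_0=Z$, and put $\mm_n=\mm$. Suppose that $\mm_j$ is a Radon measure on $\Sigma_j$ invariant under $\Phi_{te_i}$ for all $i\le j$. Then the flow $\Phi_{te_j}$ identifies $\mm_j$ with $\Leb^1\otimes\mm_{j-1}$, where $\mm_{j-1}$ is the vague limit of $\eps^{-1}\mm_j|_{\{0\le\pi_j\le\eps\}}$ as $\eps\downarrow0$. For $i<j$ these measures are invariant under the homeomorphisms~$\Phi_{te_i}$, and hence so is~$\mm_{j-1}$. Descending induction gives~\ref{i:Product} with $\zeta=\mm_0$.
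\end{proof}

\begin{prop}\label{p:RankOne}
In Theorem~\ref{t:Splitting}, suppose that $n=1$ and that $Y$ has rank one almost everywhere. Then $Z$ is a point.
\end{prop}
\begin{proof}
Identify $Y$ with $\R\times Z$, and write $t=\ell=\pi$. Fix $o\in Z$, and put $u=\sd(\cdot,o)$ and $\sigma=\Gamma(u,\ell)$. By Remark~\ref{r:Submetry}, $\ell$ is a chart. So a.e.\ we have $\sigma=\partial_tu\in\{\pm1\}$ and $\Gamma(u,\cdot)=\sigma\,\Gamma(\ell,\cdot)$.

Let $0\le g\in C_c(Z\setminus\{o\})$, and let $G$, $U_k$, $\phi$ be as in the previous proof. Since $0\le U_k\le G$ on the slab, Lemma~\ref{l:Laplace} applies to $\psi=\phi(\ell)U_k$. Letting $k\to\infty$ and using~\eqref{eq:Vanishing}, we find
\[
-\iint\partial_tu\;\phi'(t)\,g(z)\diff t\diff\zeta\le N\iint\frac{\phi(t)\,g(z)}{u}\diff t\diff\zeta.
\]
Hence, for $\zeta$-a.e.\ $z\ne o$, the distribution $\partial_t^2u(\cdot,z)$ is locally bounded above. As $\partial_tu(\cdot,z)$ takes only the values~$\pm1$, it is non-increasing. So $u(\cdot,z)$ is concave, which is impossible because $u(t,z)\ge|t|$. Therefore $\zeta(Z\setminus\{o\})=0$, and $Z=\{o\}$ since $\zeta$ has full support.
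\end{proof}

Call a Borel set \emph{purely unrectifiable} if none of its subsets of positive measure embeds bi-Lipschitzly into a Euclidean space. Call it \emph{$n$-rectifiable} if, up to a null set, it is a countable union of Borel sets bi-Lipschitz to subsets of~$\R^n$, and $\mm\ll\Haus^n$ on it.

\begin{lem}\label{l:Unrect}
Let $(U,\varphi)$ be a chart of an $\MCP$ space. Then the set of points $x\in U$ with $\liminf_{y\to x}|\varphi(y)-\varphi(x)|/\sd(x,y)=0$ is purely unrectifiable.
\end{lem}
\begin{proof}
Suppose that $f\colon A\to\R^k$ is bi-Lipschitz on a subset of positive measure, and extend $f$ to a Lipschitz map on~$X$. Let $x\in A$ be a density point of $A$ at which $f$ is differentiable. By the doubling property, $\sd(y,A)=o(\sd(x,y))$ as $y\to x$. So for $y$ near $x$ and some constants $c,C>0$,
\[
c\,\sd(x,y)\le|f(y)-f(x)|\le C|\varphi(y)-\varphi(x)|+o(\sd(x,y)),
\]
a contradiction.
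\end{proof}

We can now prove the main result.

\begin{thm}[Structure theorem]\label{t:Main}
Let $(X,\sd,\mm)$ be an $\MCP(K,N)$ space. Up to a null set, the Hilbertian points of rank $n$ are the disjoint union of two Borel sets $R_n$ and $S_n$ with the following properties.
\begin{enumerate}[$(a)$]
\item\label{i:M1} Every tangent $Y$ at a point of $R_n\cup S_n$ is pointwise Hilbertian of rank $n$ and admits a submetry onto~$\R^n$. It splits as $\R^n\times Z$, topologically and in measure, as in Theorem~\ref{t:Splitting}.
\item\label{i:M2} At each point of $R_n$ the only tangent is $\R^n$ with a multiple of~$\Leb^n$. The set $R_n$ is $n$-rectifiable.
\item\label{i:M3} At each point of $S_n$, every tangent $Y$ has $Z$ connected and unbounded, and $\Haus^{n+1}(Y)>0$. The set $S_n$ is purely unrectifiable.
\item\label{i:M4} If $S_n\ne\emptyset$, then $n\ge2$ and $N\ge n+1+\eps_n$, where $\eps_n>0$ depends only on~$n$.
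\end{enumerate}
\end{thm}
\begin{proof}
Fix a chart $(U,\varphi)$ of rank~$n$. Let $x\in U\cap H$ be a density point of $U\cap H$ at which Theorem~\ref{t:Charts}\ref{i:BlowUp} holds. After a linear change of~$\varphi$, depending on~$x$, the space $T_xX$ is the standard~$\R^n$.

\paragraph{Splitting of tangents}
The rescalings of $X$ at $x$ satisfy~\eqref{eq:MostlyHilbert}. By Theorem~\ref{t:Rank}, every tangent $(Y,o)$ is pointwise Hilbertian of rank at most~$n$. It carries a submetry $\pi\colon Y\to\R^n$ with $\pi(o)=0$, so its rank is $n$ by Remark~\ref{r:Submetry}. Theorem~\ref{t:Splitting} gives~\ref{i:M1}.

\paragraph{The dichotomy}
For small $r>0$ let
\[
h(r)=\inf\left\{\frac{|\varphi(y)-\varphi(x)|}{\sd(x,y)}:r\le\sd(x,y)\le2r\right\}.
\]
We claim that for each $c\in(0,1/2]$ there is $r_0>0$ such that
\begin{equation}\label{eq:Propagation}
r\le r_0,\quad h(r)\ge c\qquad\Longrightarrow\qquad h\ge\tfrac12\ \text{ on }[3r,9r].
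\end{equation}
Otherwise, blow up along a sequence of radii violating~\eqref{eq:Propagation}. We obtain a tangent in which $|\pi(y)|\ge c\,\sd(o,y)$ whenever $1<\sd(o,y)<2$, together with a point $y_0$ such that $\sd(o,y_0)\ge3$ and $|\pi(y_0)|\le\frac12\sd(o,y_0)$. The fibre $Z$ contains~$o$, is connected, and misses the annulus. So $Z\subset\overline B_1(o)$. Since $\pi$ is a submetry,
\[
|\pi(y_0)|=\sd(y_0,Z)\ge\sd(o,y_0)-1\ge\tfrac23\,\sd(o,y_0),
\]
a contradiction.

If $\limsup_{r\downarrow0}h(r)>0$, we can iterate~\eqref{eq:Propagation} starting from arbitrarily small radii, and find $h\ge1/2$ on $(0,r_0]$. Thus either $\liminf_{r\downarrow 0}h(r)\ge1/2$, and we put $x$ in~$R_n$, or $h(r)\to0$, and we put $x$ in~$S_n$. Positivity of $\liminf h$ is unaffected by linear changes of~$\varphi$, so both sets are Borel.

\paragraph{Points of $R_n$}
Here every tangent has $Z=\{o\}$. So $\pi$ is a bijective submetry, that is, an isometry, and the measure is a multiple of $\Leb^n$ by Theorem~\ref{t:Splitting}\ref{i:Product}. For the original chart, $R_n\cap U$ is the union over $j\in\mathbb N$ of the sets
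\[
\big\{x\in R_n\cap U:|\varphi(y)-\varphi(x)|\ge\sd(x,y)/j\ \text{ for all }y\in B_{1/j}(x)\big\}.
\]
On each subset of the $j$-th set with diameter less than~$1/j$, the map $\varphi$ is bi-Lipschitz. Together with Theorem~\ref{t:Charts}\ref{i:AC}, this proves~\ref{i:M2}.

\paragraph{Points of $S_n$}
Here, in every tangent, $Z$ meets each annulus $\{s\le\sd(o,\cdot)\le2s\}$, and so is unbounded. All fibres of $\pi$ are closed and homeomorphic to~$Z$. They are therefore connected and non-compact, which implies:
\begin{equation}\label{eq:Star}
\text{for all $y\in Y$ and $s>0$ there is $y'$ with $\pi(y')=\pi(y)$ and $\sd(y,y')=s$.}
\end{equation}
A connected set with more than one point has positive $\Haus^1$-measure. Eilenberg's coarea inequality for the Lipschitz map $\pi$ thus gives $\Haus^{n+1}(Y)>0$. Lemma~\ref{l:Unrect} completes the proof of~\ref{i:M3}.

\paragraph{The dimension gap}
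If $S_n\ne\emptyset$, then $n\ge2$ by Proposition~\ref{p:RankOne}. Call $(Y,\pi)$ \emph{admissible} if $Y$ is a pointwise Hilbertian $\MCP(0,N')$ space of rank~$n$, for some~$N'$, and $\pi\colon Y\to\R^n$ is a submetry satisfying~\eqref{eq:Star}. By Theorem~\ref{t:Rank} and Remark~\ref{r:Submetry}, admissible pairs with bounded $N'$ are closed under rescalings and pmGH limits. If no $\eps_n$ as in~\ref{i:M4} existed, compactness would give an admissible pair $(Y,\pi)$ with $Y$ satisfying $\MCP(0,n+1)$. As above, $\Haus^{n+1}(Y)>0$.

Let $\Theta(y)=\sup_{r>0}r^{-n-1}\mm B_r(y)$. By the Bishop--Gromov inequality this is the limit as $r\downarrow0$, and $r^{-n-1}\mm B_r(y)$ is bounded below for $r\le1$, locally uniformly in~$y$. By the usual covering arguments, $\{\Theta=\infty\}$ is $\Haus^{n+1}$-null, and $\Haus^{n+1}\le C\mm$ locally. Hence $A=\{\Theta\le M\}$ has positive $\mm$-measure for some~$M$. A tangent $W$ at a density point of $A$ is admissible and $\MCP(0,n+1)$, and all its balls satisfy $\mm B_r\le M'r^{n+1}$.

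We now use the theorem of S.~Li~\cite{Li26}: on an $\MCP(K,N)$ space with finite upper $N$-density almost everywhere, $N$ is an integer, $\mm\ll\Haus^N$, and $\mm$ is carried by countably many Lipschitz images of subsets of~$\R^N$. By~\cite{Kir94}, a subset of $W$ of positive measure is then bi-Lipschitz to a subset of~$\R^{n+1}$. But $\pi$ is a chart for~$W$, so $W$ is purely unrectifiable by~\eqref{eq:Star} and Lemma~\ref{l:Unrect}. This contradiction proves~\ref{i:M4}.
\end{proof}

\begin{rem}
The result of~\cite{Li26} is needed only for $\eps_n>0$. The bound $N\ge n+1$ follows from $\Haus^{n+1}(Y)>0$ and the Bishop--Gromov inequality.
\end{rem}

\section{Rectifiability of $\MCP$ and $\RQCD$ spaces}
The first two applications need no Hilbertianity assumption. A set is \emph{rectifiable} if it is a countable union of $n$-rectifiable sets, with $n$ allowed to vary.

\begin{cor}[One Euclidean tangent suffices]\label{c:OneTangent}
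Let $X$ be an $\MCP(K,N)$ space. Almost every point at which some tangent is isometric to $\R^k$ belongs to~$R_k$. In particular, these points form a $k$-rectifiable set, and almost all of them have a unique tangent.
\end{cor}
\begin{proof}
Let $x$ be such a point, of rank~$n$, at which Theorem~\ref{t:Charts}\ref{i:BlowUp} holds. We obtain a submetry $\pi\colon\R^k\to T_xX$ with $\pi(0)=0$. Let $P$ be a unit covector and $\ell=P\circ\pi$. For each $t>0$ there are points $y_\pm$ with $|y_\pm|=t$ and $\ell(y_\pm)=\pm t$. As $\ell$ is $1$-Lipschitz, $y_\pm=\pm tv$ for a unit vector~$v$ independent of~$t$, and
\[
t-|y-tv|\le\ell(y)\le|y+tv|-t.
\]
Letting $t\to\infty$ gives $\ell(y)=v\cdot y$. Thus $P\mapsto P\circ\pi$ is a linear isometry into~$(\R^k)^*$. So $x$ is Hilbertian and $n\le k$.

Discarding a null set, we have $x\in R_n\cup S_n$. The tangent $\R^k$ then has rank~$n$, and Remark~\ref{r:Submetry} applied to the identity map gives $k\le n$. Hence $k=n$. Since $\Haus^{n+1}(\R^n)=0$, the point $x$ is not in~$S_n$.
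\end{proof}

Combined with~\cite{GMR15}, this gives a new proof that $\RCD(K,N)$ spaces are rectifiable with unique tangents~\cite{MN19}. The passage from one tangent to all of them uses neither the Bochner inequality nor the heat flow.

\begin{cor}\label{c:RankOne}
In every $\MCP(K,N)$ space, the points of rank one form a $1$-rectifiable set.
\end{cor}
\begin{proof}
Every norm on $\R$ is Euclidean, and $S_1=\emptyset$.
\end{proof}

The rank and rectifiability are unchanged if the distance is replaced by a bi-Lipschitz one and the measure by an equivalent one. So no such change turns a Laakso space of dimension greater than one into an $\MCP$ space.

We now turn to the setting of~\cite{Mil21,DSS22}. An $\RQCD_\reg$ space is an infinitesimally Hilbertian Monge space which satisfies the quasi curvature-dimension condition and also $\MCP(K,N)$. Below, $K$ and $N$ are the parameters of the latter condition.

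\begin{prop}\label{p:RQCD}
Every $\RQCD_\reg$ space is pointwise Hilbertian. Thus Theorem~\ref{t:Main} describes almost all of its points.
\end{prop}
\begin{proof}
In a Monge space almost every pair of points is joined by a unique geodesic. So a local $(1,1)$-Poincar\'e inequality holds by~\cite{vR08}. By~\cite{Che99}, the minimal weak upper gradient of a Lipschitz function then equals its slope a.e. Infinitesimal Hilbertianity gives the parallelogram law a.e.\ for minimal weak upper gradients~\cite{Gig15}. Applying it to rational linear combinations of the components of a chart, we see that $|\cdot|_x$ is Euclidean for a.e.~$x$.
\end{proof}

\begin{cor}[Low dimensions]\label{c:LowDim}
There is $\eps>0$ with the following property. Let $X$ be a pointwise Hilbertian $\MCP(K,N)$ space, for instance an $\RQCD_\reg$ space. If $N<3+\eps$, or if all balls of $X$ have Assouad dimension less than~$3$, then $X$ is rectifiable and has unique Euclidean tangents almost everywhere.
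\end{cor}
\begin{proof}
Take $\eps=\min\{\eps_2,1\}$. If $x\in S_n$, then $n\ge2$ and $N\ge3+\eps$. Moreover the tangents at $x$ have Hausdorff dimension at least~$3$, and this bounds from below the Assouad dimension of every ball around~$x$.
\end{proof}

\begin{cor}[Unique tangents]\label{c:Carnot}
Let $X$ be a pointwise Hilbertian $\MCP(K,N)$ space whose pointed Gromov--Hausdorff tangent is unique at almost every point. Then at almost every point of rank $n$ the tangent is a sub-Riemannian Carnot group of rank~$n$, with a Haar measure. If $\mm S_n>0$, then $N\ge n+3$. In particular, $X$ is rectifiable if $N<5$.
\end{cor}
\begin{proof}
By Le Donne's theorem~\cite{LD11}, at a.e.\ point the metric tangent is a sub-Finsler Carnot group~$G$. Let the point lie in $R_n\cup S_n$, and let $\mm_G$ be any tangent measure. By Theorem~\ref{t:Main}\ref{i:M1}, $(G,\mm_G)$ is pointwise Hilbertian of rank~$n$.

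The projection of $G$ onto its first layer $V_1$ is a submetry. So $V_1$ is Euclidean by Remark~\ref{r:Submetry}, that is, $G$ is sub-Riemannian. Apply Theorem~\ref{t:Splitting} to this submetry. By uniqueness, $\Phi_a$ is the right multiplication by $\exp a$. These maps preserve~$\mm_G$, and $\exp V_1$ generates~$G$, so $\mm_G$ is a Haar measure. Pansu's differentiability theorem~\cite{Pan89} now gives $n=\dim V_1$.

At a point of $S_n$ we have $\Haus^{n+1}(G)>0$, so $G$ is not abelian and $\dim G\ge n+1$. A sub-Riemannian Carnot group with a Haar measure satisfies $\MCP(0,N)$ only if $N$ is at least its geodesic dimension, which is at least $n+3(\dim G-n)$; see~\cite{ABR18,Riz16}. Hence $N\ge n+3\ge5$.
\end{proof}

\begin{ese}[Heisenberg groups]
For $n\ge2$, the product $\mathbb H^1\times\R^{n-2}$ of the first Heisenberg group with a Euclidean space has rank~$n$ and satisfies $\MCP(0,n+3)$, see~\cite{Jui09,Riz16}. Almost all of its points lie in~$S_n$, and $Z$ is a line. So Corollary~\ref{c:Carnot} is sharp in every rank, and the splitting in Theorem~\ref{t:Main} cannot be made isometric.
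\end{ese}

\begin{rem}[What remains open]\label{r:Open}
The constant $\eps_n$ comes from a compactness argument. The example shows that $\eps_n\le2$, and we do not know whether one can take $\eps_n=2$ when tangents are not unique. Theorems~\ref{t:Rank} and~\ref{t:Splitting} both use the bilinearity of~$\Gamma$, so our method does not settle the rectifiability of general $\CD(K,N)$ spaces.
\end{rem}

\end{document}
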